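\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf A maximum principle proof of the Seregin--Zajaczkowski
regularity condition for axially symmetric Navier--Stokes flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.7cm}
\noindent{\bf Abstract } We give a short proof of the theorem of Seregin and
Zajaczkowski that an axially symmetric suitable weak solution is regular if
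its $L_2$-norm over a meridional section is bounded in time. Apart from the
standard partial regularity theory, the proof rests on the classical maximum
principle. It uses no backward uniqueness, no De Giorgi--Nash--Moser theory,
and no Liouville theorem for bounded ancient solutions.

\vspace{0.5cm}
\noindent{\bf Mathematics subject classification}: 35Q30, 35B50, 76D03.

\section{Introduction}

This paper concerns the local regularity of axially symmetric solutions to the
Navier--Stokes system
\begin{equation}\label{11}
\pa_tv+v\cdot\na v-\De v+\na p=0,\qquad \dv v=0.
\end{equation}
Its purpose is to simplify the proof of the main theorem of \cite{SZ}, which
settled the endpoint case of a criterion of Chae and Lee \cite{CL}.

We write $x=(x',x_3)$, $\varrho=|x'|$, $z=(x,t)$, and
$v=v_\varrho e_\varrho+v_\varphi e_\varphi+v_3e_3$ in cylindrical coordinates.
Axial symmetry means that $v_\varrho$, $v_\varphi$, $v_3$, $p$ do not depend on
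$\varphi$. The \emph{swirl} of $v$ is the function
$$\sigma_v=\varrho v_\varphi=x_1v_2-x_2v_1.$$
As in \cite{SZ}, we put
$$\C(x_0,r)=\{|x'-x_0'|<r,\ |x_3-x_{03}|<r\},\qquad
Q(z_0,r)=\C(x_0,r)\times\,]t_0-r^2,t_0[,$$
and we omit the center if it is $0$ and the radius if it is $1$.

\begin{definition}[\cite{CKN}, \cite{Li}]\label{1d1}
A suitable weak solution in $Q$ is a distributional solution $v,p$ of
\eqref{11} with $v\in L_\infty(-1,0;L_2(\C))$, $\na v\in L_2(Q)$,
$p\in L_{3/2}(Q)$, such that
\begin{multline*}
\int_\C\phi|v|^2(x,t)\,dx+2\int_{-1}^t\int_\C\phi|\na v|^2\,dx\,dt'\\
\le\int_{-1}^t\int_\C\Big(|v|^2(\De\phi+\pa_t\phi)
+(|v|^2+2p)\,v\cdot\na\phi\Big)dx\,dt'
\end{multline*}
for a.a.\ $t\in\,]-1,0[$ and all smooth $\phi\ge0$ vanishing near the
parabolic boundary of $Q$. The definition for other cylinders is the same.
\end{definition}

The statement to be proved is the following.

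\begin{theorem}[\cite{SZ}]\label{1t2}
If an axially symmetric suitable weak solution $v,p$ in $Q$ satisfies
\begin{equation}\label{12}
\A_0=\esssup_{-1<t<0}\int_\C\frac{|v(x,t)|^2}{\varrho}\,dx<+\infty,
\end{equation}
then $v$ is H\"older continuous in the closure of $Q(r)$ for some
$r\in\,]0,1]$.
\end{theorem}

The proof in \cite{SZ} derives the decay of a blow up limit from a chain of
energy estimates away from the axis, and then applies backward uniqueness and
unique continuation, as in \cite{ESS}. Two other routes have appeared since.
One can first establish a pointwise bound for $\varrho|v|$ and then use the
regularity theory under that bound, see \cite{CSTY}, \cite{KNSS}, \cite{SS}.
Or one can use Seregin's theorem \cite{S20} that axially symmetric
singularities are not of Type I. Its proof bounds the swirl by Moser iteration
and removes it from the blow up limit by an extension of the Harnack type
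estimates of \cite{NU}. Oscillation estimates of this kind also underlie
\cite{LZ}, \cite{CTZ}, \cite{OP}, and \cite{LR}. These works reach conclusions
that we do not claim, such as quantitative bounds or regularity under weaker
hypotheses.

Our argument is closest to \cite{S20} and \cite{KNSS}. From \cite{S20} we take
the plan: blow up, show that the limit has no swirl, and use the regularity of
flows without swirl. From \cite{KNSS} we take the idea of rescaling at almost
extremal points of the swirl and applying the strong maximum principle. There
this is done for bounded ancient solutions with $\varrho|v|$ bounded. Our
observation is that it can be done directly for suitable weak solutions, with
no prior bound for $\varrho|v|$ or even for the swirl. Partial regularity
\emph{of the limit} supplies the required convergence. The limit then has
constant swirl, and the constant is zero because $1/\varrho$ is not square
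integrable near the axis. This is Proposition \ref{3p1}, which replaces all
the machinery mentioned above.

The letter $c$ stands for positive absolute constants.

Section 2 lists the four standard results that we quote and proves two known
lemmas. In Section 3, we show that blow up limits have no swirl. Section 4
gives a short proof of the known regularity of flows without swirl. The
theorem follows in Section 5.

\section{Preliminaries}

Let $v,p$ be a suitable weak solution in $Q$. For $Q(z_0,r)\subset Q$,
consider the scale invariant quantities
\begin{gather*}
A(z_0,r;v)=\esssup_{t_0-r^2<t<t_0}\frac1r\int_{\C(x_0,r)}|v|^2dx,\qquad
E(z_0,r;v)=\frac1r\int_{Q(z_0,r)}|\na v|^2dz,\\
C(z_0,r;v)=\frac1{r^2}\int_{Q(z_0,r)}|v|^3dz,\qquad
D(z_0,r;p)=\frac1{r^2}\int_{Q(z_0,r)}|p|^{3/2}dz.
\end{gather*}
Displaying only the radius, we have the usual inequalities
\begin{gather}
C(r)\le cA(r)^{3/4}\big(A(r)+E(r)\big)^{3/4},\label{21}\\
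E(r/2)\le c\big(1+C(r)+D(r)\big),\label{22}\\
C(\theta r)+D(\theta r)\le c\big(\theta D(r)+\theta^{-2}C(r)\big),
\qquad 0<\theta\le1.\label{23}
\end{gather}
It is enough to check them for $z_0=0$, $r=1$. The first follows from
$\|v\|_{L_3}^2\le\|v\|_{L_2}\|v\|_{L_6}$, Sobolev's inequality, and H\"older's
inequality in time. The second is the local energy inequality with a fixed
cut-off function. In the third, the bound for $C$ is trivial. To bound $D$, let
$p_1=(-\De)^{-1}\dv\dv(1_\C\,v\otimes v)$. Then
$\int|p_1|^{3/2}dx\le c\int_\C|v|^3dx$ by the Calder\'on--Zygmund inequality,
while $p_2=p-p_1$ is harmonic in $\C$, so that
$\int_{\C(\theta)}|p_2|^{3/2}dx\le c\theta^3\int_\C|p_2|^{3/2}dx$.

A point $z_0\in\C\times\,]-1,0]$ is called \emph{regular} if $v$ is
essentially bounded in some $Q(z_0,r)$, and \emph{singular} otherwise. We quote
four classical results. None of them involves axial symmetry.

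\begin{itemize}
\item[(I)] \emph{$\varepsilon$-regularity} \cite[Lemma 2.2]{ESS}. There are
absolute constants $\varepsilon,c_j>0$ such that, if
$C(z_0,r;v)+D(z_0,r;p)<\varepsilon$, then each $\na^jv$, $j\ge0$, is H\"older
continuous and bounded by $c_jr^{-1-j}$ in the closure of $Q(z_0,r/4)$.

\item[(II)] \emph{Partial regularity} (\cite{CKN}, \cite{Li}, \cite{LS}; for
the formulation including $t=0$, see also \cite[Theorem 4]{LR}). The singular
set has zero one-dimensional Hausdorff measure with respect to the parabolic
distance $|x-y|+|t-s|^{1/2}$.

\item[(III)] \emph{Compactness} \cite[Theorem 2.2]{Li}. Let $u^k,q^k$ be
suitable weak solutions in $Q(2a)$ for which $(A+E+D)(0,2a)$ is bounded. Along
a subsequence, $u^k\to u$ in $L_3(Q(a))$ and $q^k\rightharpoonup q$ in
$L_{3/2}(Q(a))$, where $u,q$ is a suitable weak solution in $Q(a)$.

\item[(IV)] \emph{Strong maximum principle} \cite{N}. Let $G\subset\rb^3$ be
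open and connected, and let $f$ be a classical solution of
$\pa_tf+b\cdot\na f-\De f=0$ in $G\times\,]-1,0]$, with $b$ continuous there.
If $f$ attains its supremum at a point of $G\times\{0\}$, then $f$ is constant.
\end{itemize}

The first lemma goes back to \cite{S06} and is also used in \cite{SZ}. It is
the only place where \eqref{12} enters.

\begin{lemma}\label{2l1}
In the setting of Theorem \ref{1t2}, there is a number $\A$ such that
$$A(z_0,r;v)+E(z_0,r;v)+D(z_0,r;p)\le\A$$
whenever $z_0=(be_3,t_0)$, $|b|\le1/2$, $-1/4\le t_0\le0$, and $0<r\le1/2$.
\end{lemma}
\textsc{Proof} Since $\varrho<r$ in $\C(be_3,r)$, we have $A(r)\le\A_0$. Put
$F=E+D$. For $\theta\le1/2$, inequalities \eqref{22}, \eqref{23}, and
\eqref{21} give
\begin{align*}
F(\theta r)&\le c\big(1+\theta D(r)+\theta^{-2}C(r)\big)\\
&\le c+c\theta F(r)+c\theta^{-2}\A_0^{3/4}\big(\A_0+F(r)\big)^{3/4}.
\end{align*}
Fix $\theta$ with $c\theta\le1/4$. By Young's inequality,
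$F(\theta r)\le\frac12F(r)+K$, where $K$ depends only on $\A_0$. For
$\theta/2\le r\le1/2$, the quantity $F(r)$ is bounded uniformly in $z_0$,
because $\na v\in L_2(Q)$ and $p\in L_{3/2}(Q)$. Iteration gives a uniform
bound for all $r\le1/2$. This proves Lemma \ref{2l1}.

\medskip
The second lemma is the stability of regular points, cf.\
\cite[Lemmas 2.1 and 2.2]{RS}. We need it up to the final time, so
neighborhoods are taken relative to $\{t\le0\}$.

\begin{lemma}\label{2l2}
Let $u^k,q^k$ be suitable weak solutions in $Q(a)$ such that $u^k\to u$ in
$L_3(Q(a))$ and $q^k$ is bounded in $L_{3/2}(Q(a))$. Suppose that $u$ is
bounded in $Q(z_0,r_0)\subset Q(a)$. Then there is a neighborhood of $z_0$ in
which, for all large $k$, each $\na^ju^k$, $j\ge0$, is H\"older continuous and
bounded independently of $k$.
\end{lemma}
\textsc{Proof} Fix $\theta<1$ so that $c\theta\le1/2$ in \eqref{23}, and put
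$r_n=\theta^nr_0$. For $z=(x_0,t)$ with $t_0\le t\le0$, iteration of \eqref{23}
yields
\begin{equation}\label{24}
C(z,r_n;u^k)+D(z,r_n;q^k)\le2^{-n}N+c\sum_{i=0}^{n-1}2^{i-n}C(z,r_i;u^k),
\end{equation}
where $N=r_0^{-2}\sup_k\int_{Q(a)}|q^k|^{3/2}dz$. Replace $z,u^k$ by $z_0,u$ on
the right hand side. Since $C(z_0,r_i;u)=O(r_i^3)$, the resulting expression
tends to zero as $n\to\infty$. Fix $n$ for which it is less than $\varepsilon$.

For this $n$, the right hand side of \eqref{24} is jointly continuous in $t$
and in $u^k\in L_3(Q(a))$. Hence it is less than $\varepsilon$ for all large
$k$ and $t=\min\{t_0+\delta,0\}$, where $\delta\in\,]0,r_n^2/16[$ is small and
fixed. Now (I) applies in the closure of $Q(z,r_n/4)$, which is a neighborhood
of $z_0$. This proves Lemma \ref{2l2}.

\medskip
Applied to a constant sequence, the lemma shows that the regular points of a
suitable weak solution form a relatively open set, on which all spatial
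derivatives of the velocity are continuous.

If the solution is axially symmetric, a singular point off the axis would
produce a circle of singular points, contrary to (II). Thus
\begin{equation}\label{25}
\mbox{all points with $\varrho>0$ are regular.}
\end{equation}
In the region $\varrho>0$, the angular component of \eqref{11} reads
\begin{equation}\label{26}
\pa_t\sigma_v+\Big(v+\frac2\varrho e_\varrho\Big)\cdot\na\sigma_v
-\De\sigma_v=0.
\end{equation}
This equation contains no pressure. It shows that $\pa_t\sigma_v$ is continuous
there as well, so \eqref{26} holds classically, up to and including $t=0$.

\section{Scaling and Blow Up}

Let $v,p$ be as in Theorem \ref{1t2}. Take any sequences $r_k>0$, $b_k\in\rb$,
$t_k\le0$ tending to zero, and put
\begin{equation}\label{31}
\begin{aligned}
u^k(y,s)&=r_kv(b_ke_3+r_ky,\,t_k+r_k^2s),\\
q^k(y,s)&=r_k^2p(b_ke_3+r_ky,\,t_k+r_k^2s).
\end{aligned}
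\end{equation}
For each $a>0$ and all large $k$, these are axially symmetric suitable weak
solutions in $Q(2a)$ with $(A+E+D)(0,2a)\le\A$, by Lemma \ref{2l1}. By (III)
and a diagonal argument, we may pass to a subsequence such that, for all $a>0$,
$$u^k\to u\quad\mbox{in }L_3(Q(a))\mbox{ and a.e.},\qquad
q^k\rightharpoonup q\quad\mbox{in }L_{3/2}(Q(a)).$$
We call $u,q$ a \emph{blow up limit}. It is an axially symmetric suitable weak
solution in every $Q(a)$, so \eqref{25} and \eqref{26} hold for it.

The swirl is invariant under the scaling:
$$\sigma_{u^k}(y,s)=\sigma_v(b_ke_3+r_ky,\,t_k+r_k^2s).$$
For fixed $(y,s)$, the argument on the right tends to the origin. Therefore
every blow up limit satisfies
\begin{equation}\label{32}
|\sigma_u|\le m:=\limsup_{z\to0,\ \varrho>0,\ t\le0}|\sigma_v(z)|
\in[0,+\infty]
\end{equation}
almost everywhere, and hence, by continuity, everywhere off the axis.

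\begin{pro}\label{3p1}
We have $m=0$. In particular, $u_\varphi=0$ for every blow up limit $u$.
\end{pro}
\textsc{Proof} Choose points $z_k\to0$ off the axis with
$|\sigma_v(z_k)|\to m$. By symmetry, we may take
$z_k=(r_ke_1+b_ke_3,t_k)$, where $r_k>0$ and $e_1=(1,0,0)$. Use these
$r_k,b_k,t_k$ in \eqref{31}, and let $u$ be a corresponding blow up limit. Then
$$|\sigma_{u^k}(e_1,0)|\to m.$$

By \eqref{25}, the point $(e_1,0)$ is regular for $u$. By Lemma \ref{2l2}, the
functions $u^k$, $\na u^k$, $\na^2u^k$ are uniformly bounded near this point
for large $k$, and by \eqref{26} so is $\pa_s\sigma_{u^k}$. Thus the functions
$\sigma_{u^k}$ are uniformly Lipschitz near $(e_1,0)$ and converge to
$\sigma_u$ uniformly there. It follows that
$$|\sigma_u(e_1,0)|=m,$$
and in particular $m$ is finite.

In view of \eqref{32}, one of the functions $\pm\sigma_u$ attains its supremum
at $(e_1,0)$. Applying (IV) to \eqref{26} with $G=\{y'\ne0\}$, we find that
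$|\sigma_u|\equiv m$ in $G\times\,]-1,0]$. Hence
$$m^2\int_Q\frac{dy\,ds}{|y'|^2}=\int_Q|u_\varphi|^2dy\,ds<+\infty.$$
The integral on the left diverges, so $m=0$. This proves Proposition
\ref{3p1}.

\section{Estimates of Solutions without Swirl}

The next statement is a local form of the results of \cite{L} and \cite{UY}. It
is known, see \cite{K} and \cite[Theorem 1.3]{SS}. We prove it by comparing the
vorticity with $\varrho$, after passing to a first singular time as in
\cite{SS}.

\begin{pro}\label{4p1}
Let $u,q$ be an axially symmetric suitable weak solution in $Q$ with
$u_\varphi=0$. Then the origin is a regular point of $u$.
\end{pro}
\textsc{Proof} The function $d(x,t)=\max\{|x'|,|x_3|,\sqrt{-t}\}$ is Lipschitz
for the parabolic distance. By (II), it maps the singular set onto a set of
measure zero. So there is $a\in\,]0,1[$ such that $\Gamma=\{d=a\}$, the
parabolic boundary of $Q(a)$, consists of regular points.

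Suppose that the origin is singular. The singular points in the closure of
$Q(a)$ form a nonempty compact set. Let $z_*=(x_*,t_*)$ be one of them with the
least time coordinate. Then $x_*\in\C(a)$, $t_*>-a^2$, and all points of
$$Q_*=\overline{\C(a)}\times[-a^2,t_*[$$
are regular.

Since $u_\varphi=0$, the vorticity has the form
$\om=\na\wedge u=\chi e_\varphi$, where $\chi$ does not depend on $\varphi$.
Thus $\om$ is odd in $x'$ and vanishes at regular points of the axis. In
particular, $\chi$, extended by zero to the axis, is continuous in $Q_*$.
Moreover, for some $K$,
\begin{equation}\label{41}
|\chi|\le K\varrho\qquad\mbox{on }\Gamma.
\end{equation}
Indeed, $\om$ and $\na\om$ are bounded on the compact set $\Gamma$, and any
point of $\Gamma$ with $\varrho<a$ is joined to the axis by a radial segment
lying in $\Gamma$.

Off the axis, the vorticity equation holds classically, for the same reason as
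\eqref{26}. It reads
$$\mathcal L\chi:=\pa_t\chi+u\cdot\na\chi-\De\chi+h\chi=0,\qquad
h=\frac1{\varrho^2}-\frac{u_\varrho}\varrho\ge-\frac{|u|^2}4.$$
Since $\De\varrho=1/\varrho$, we also have $\mathcal L\varrho=0$. Fix
$T\in\,]-a^2,t_*[$, and take $\lambda$ greater than the maximum of $|u|^2/4$ on
the compact set $Q_*\cap\{t\le T\}$. The functions
$$w=e^{-\lambda t}(\pm\chi-K\varrho)$$
satisfy $\mathcal Lw+\lambda w=0$ off the axis. They vanish on the axis and are
nonpositive on $\Gamma$ by \eqref{41}. At a positive maximum of $w$ over
$Q_*\cap\{t\le T\}$, we would therefore have $\pa_tw\ge0$, $\na w=0$,
$\De w\le0$, and $(h+\lambda)w>0$, which contradicts the equation. Hence
$w\le0$. Since $T$ is arbitrary,
\begin{equation}\label{42}
|\om|\le K\varrho\le K\qquad\mbox{in }Q_*.
\end{equation}

Finally, $-\De u=\na\wedge\om$. For $-a^2<t<t_*$, the field
$$W(x,t)=\na\wedge\int_{\C(a)}\frac{\om(y,t)}{4\pi|x-y|}\,dy$$
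is bounded by $cK$, owing to \eqref{42}. The difference $u-W$ is harmonic in
$\C(a)$ and bounded in $L_2(\C(a))$ uniformly in $t$. By the mean value
property, $u$ is bounded in $Q(z_*,r)$ for small $r$. So $z_*$ is regular, a
contradiction. This proves Proposition \ref{4p1}.

\section{Proof of Theorem \ref{1t2}}

Take $b_k=t_k=0$ and $r_k=1/k$ in \eqref{31}, and let $u$ be a blow up limit.
By Proposition \ref{3p1}, it has no swirl. By Proposition \ref{4p1}, it is
bounded in some $Q(r_0)$. Lemma \ref{2l2} then provides an index $k$ and a
radius $r>0$ such that $u^k$ is H\"older continuous in the closure of $Q(r)$.
Since $u^k(y,s)=r_kv(r_ky,r_k^2s)$, the field $v$ is H\"older continuous in the
closure of $Q(r_kr)$. This proves Theorem \ref{1t2}.

\end{document}
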